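\documentclass[11pt]{amsart}
\usepackage{amssymb,booktabs}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}
\DeclareFontFamily{U}{wncy}{}
\DeclareFontShape{U}{wncy}{m}{n}{<->wncyr10}{}
\DeclareSymbolFont{mcy}{U}{wncy}{m}{n}
\DeclareMathSymbol{\Sha}{\mathord}{mcy}{"58}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{question}{Question}
\numberwithin{equation}{section}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\F}{\mathbb F}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\BSD}{\mathrm{BSD}}
\newcommand{\Sel}{\mathrm{Sel}}
\newcommand{\Reg}{\mathrm{Reg}}
\newcommand{\AGM}{\mathrm{AGM}}
\newcommand{\leg}[2]{\left(\frac{#1}{#2}\right)}

\begin{document}

\title[Strong BSD twins and BSD sextuplets]{The fifteen families of strong BSD twins, and infinitely many BSD sextuplets}
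\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Non-isomorphic elliptic curves over $\Q$ are BSD twins if their $L$-functions, Mordell--Weil groups, regulators, real periods, Tamagawa numbers and Tate--Shafarevich groups agree. We call the twins strong if their Kodaira symbols and minimal discriminants also agree. Shiga found infinitely many strong twins, all with the same pair of $j$-invariants. We prove that exactly fifteen pairs of $j$-invariants occur, and that each occurs infinitely often. We construct infinitely many sextuplets of curves with the same BSD data and with pairwise disjoint sets of $j$-invariants; six is the largest possible size. Finally, at most half of the quadratic twists of a fixed pair are BSD twins, and we attain this bound with strong twins. All results are unconditional.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

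\subsection{The Question}
The Birch and Swinnerton-Dyer data of an elliptic curve $E/\Q$ are
\[
\BSD(E/\Q)=\bigl(L(E,s),\,E(\Q),\,\Reg(E/\Q),\,\Omega_E,\,(c_{E/\Q_\ell})_\ell,\,\Sha(E/\Q)\bigr),
\]
where the two groups are taken up to isomorphism. Following Shiga \cite{Sh1}, non-isomorphic curves with the same data are \emph{BSD twins}. We call them \emph{strong BSD twins} if they also have equal minimal discriminants and equal Kodaira symbols at all primes. By Faltings's theorem, twins are joined by a cyclic isogeny over $\Q$. Its degree is the \emph{degree} of the pair.

The main theorem of \cite{Sh1} gives infinitely many strong twins. They all have degree $2$, rank $0$ and $j$-invariants $17^3,257^3$. That paper also obtains BSD twins of degree $2$ from the members of a one-parameter family whose analytic rank is even.

\begin{question}
Which $j$-invariants occur for strong BSD twins? How many curves can share their BSD data infinitely often? What proportion of the quadratic twists of a given pair can be twins?
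\end{question}

We answer all three questions. Neither the BSD conjecture nor the finiteness of $\Sha$ is assumed.

\subsection{Main results}

\begin{theorem}\label{A}
The $j$-invariants of strong BSD twins over $\Q$ form one of the fifteen unordered pairs in Table~\ref{jtable}. Conversely, each of these pairs is realized by infinitely many strong BSD twins of the indicated degree $N$.
\end{theorem}

\begin{table}[htbp]
\centering
\begin{tabular}{rll}
\toprule
$N$ & First pair & Second pair\\
\midrule
$2$ & $17^3,\ \ 257^3$ & \\
$3$ & $28\cdot4^3,\ \ 28\cdot244^3$ & $-26\cdot2^3,\ \ -26\cdot242^3$\\
$4$ & $33^3/17,\ \ 4353^3/17$ & \\
$5$ & $16^3,\ \ 3376^3$ & $4^3,\ \ -2876^3$\\
$7$ & $63\cdot7^3,\ \ 63\cdot2647^3$ & $37\cdot3^3,\ \ -37\cdot2157^3$\\
$9$ & $160^3/37,\ \ 89920^3/37$ & $32^3/19,\ \ -36928^3/19$\\
$13$ & $19\cdot48^3,\ \ 19\cdot47568^3$ & $9\cdot4^3,\ \ -9\cdot16316^3$\\
$25$ & $5756^3/71,\ \ 15770876^3/71$ & $-16^3/11,\ \ -375376^3/11$\\
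$37$ & $-7\cdot11^3,\ \ -7\cdot285371^3$ & \\
\bottomrule
\end{tabular}
\medskip
\caption{The $j$-invariants of strong BSD twins}\label{jtable}
\end{table}

The thirty numbers in the table are distinct, so no three curves are pairwise strong twins. The BSD data alone can be shared by more curves. Shiga \cite{Sh3} proved that at most six curves over $\Q$ have a given real period, and exhibited the isogeny class 7056.bd as a sextuplet with equal BSD data. We show that this maximum is reached by infinitely many geometrically distinct families.

\begin{theorem}\label{B}
There are infinitely many sextuples $(E_1,\dots,E_6)$ of elliptic curves over $\Q$, with all the $j$-invariants involved distinct, for each of which
\[
\BSD(E_1^D/\Q)=\dots=\BSD(E_6^D/\Q)
\]
holds for infinitely many square-free integers $D$.
\end{theorem}

In particular, BSD twins have infinitely many pairs of $j$-invariants, with no parity hypothesis. In the last theorem, square-free integers of both signs are ordered by absolute value, and ``almost all'' means all outside a set of density zero.

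\begin{theorem}\label{C}
\leavevmode
\begin{enumerate}
\item If $E_1,E_2$ are non-isomorphic elliptic curves over $\Q$, then the square-free $D$ with $\BSD(E_1^D/\Q)=\BSD(E_2^D/\Q)$ have upper density at most $1/2$.
\item The bound is attained by
\[
E_1:y^2=x^3+9x^2+16x,\qquad E_2:y^2=x^3-66x^2+x.
\]
For almost all square-free $D<0$, the curves $E_1^D,E_2^D$ are strong BSD twins, and
\[
\dim_{\F_2}\Sha(E_i^D/\Q)[2]=(\tfrac12+o(1))\log\log|D|.
\]
\item Infinitely many twists of this pair are strong BSD twins of positive Mordell--Weil rank.
\end{enumerate}
\end{theorem}

We do not classify the $j$-invariants of BSD twins that are not strong.

We close with earlier work. Isogenous curves with equal minimal discriminant were studied by Deines \cite{De} in the semistable case, by Barrios et al.\ \cite{BBDHR} in prime degree, and by Deines et al.\ \cite{DHINRW} in degree $p^2$. The list of candidates in Theorem~\ref{A} overlaps with these works; we derive it here to cover all degrees. The main new assertion is that each of the fifteen pairs gives infinitely many BSD twins. Strong twins of degree $2$ with $\Sha[3]\ne0$ appear in \cite{Sh2}.

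Several of our methods are borrowed. Class groups are used to control isogeny Selmer groups of twists in, for example, \cite{KL}. Proposition~\ref{nonvanishing} adapts Bruinier's method \cite{Br} for modular forms of half-integral weight. Section~\ref{six} lowers Selmer ranks one prime at a time, as in \cite{MR}, and uses the observation of \cite{Sh1} that certain twisting primes leave the local conditions unchanged. The typical smallness of the Selmer groups in Section~\ref{explicit} was found by Xiong and Zaharescu \cite{XZ}; see also \cite[\S1.1]{Sm}. The lattice argument in Theorem~\ref{C}(1) is also used in \cite{Sh3}. The combination of descent with linear equations in primes in Theorem~\ref{C}(3) follows Koymans and Pagano \cite{KP}.

\subsection{Outline of the proof}
Section~\ref{local} reduces Theorem~\ref{A} to the fifteen candidates. Thirteen of them have odd degree. For these, Section~\ref{odd} shows that one nonzero character sum modulo $p$ yields infinitely many twists with $\Sha[p]=0$. Section~\ref{fifteen} evaluates the sums.

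The sextuplets of Section~\ref{six} come from $X_0(18)$, so the $2$-part and the $3$-part of $\Sha$ must be controlled together. We kill the $2$-part along a family of prime twists. The $3$-part need not vanish: it suffices that a class group has $3$-rank at most one, and an upper bound sieve provides this.

In Section~\ref{explicit} the groups $\Sha$ are large. We compare them by showing that the groups $2\Sha$ are isomorphic and that the groups $\Sha[2]$ have the same order.

\section{Notation}
\begin{itemize}
\item $\Delta_E$ is the minimal discriminant of $E$, and $\omega_E$ is a N\'eron differential.
\item $D$ is a square-free integer, $E^D$ is the quadratic twist, and $\chi_D$ is the character of $\Q(\sqrt D)$. The letters $p,\ell,r$ denote primes.
\item For an isogeny $\phi:E_1\to E_2$ over $\Q$, its dual is $\hat\phi$ and its twist is $\phi_D$. The positive integer $a(\phi)$ is defined by $\phi^*\omega_{E_2}=\pm a(\phi)\omega_{E_1}$. It is multiplicative in $\phi$, and $a(\phi)a(\hat\phi)=\deg\phi$.
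\item $W_v(\phi)=E_2(\Q_v)/\phi E_1(\Q_v)\subset H^1(\Q_v,E_1[\phi])$ is the local condition defining $\Sel^\phi(E_1)$.
\item Characters $G_\Q\to\F_p^\times$ are identified with primitive Dirichlet characters and with their Teichm\"uller lifts. Products of characters are taken primitive. The cyclotomic character modulo $p$ is $\omega$.
\item For $p$ odd and $\theta:G_\Q\to\F_p^\times$, we write $\rho(\theta)$ for the dimension of the space of everywhere unramified classes in $H^1(\Q,\F_p(\theta))$. This is the dimension of the $\theta$-part of $\mathrm{Cl}(K)/p$, where $K$ is the field cut out by $\theta$.
\end{itemize}

\section{Local invariants and minimal discriminants}\label{local}

We first collect the facts about isogenies that we use.

\begin{theorem}[{\cite[Table 1, Theorems 1.2 and 8.2, Lemma 4.2]{DD}, \cite{Ca}}]\label{DD}
Let $\phi:E_1\to E_2$ be an isogeny over $\Q$ of prime degree $p$.
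\begin{enumerate}
\item At a prime $\ell\neq p$ of potentially good reduction, the Kodaira symbols agree.
\item At a prime $\ell$ of potentially multiplicative reduction, $v_\ell(\Delta_{E_i})+v_\ell(j(E_i))$ is independent of $i$, and $v_\ell(j(E_1))/v_\ell(j(E_2))=p^{\pm1}$. If this ratio is $p$, then $\ell\nmid a(\phi)$.
\item The ratio $c_{E_2/\Q_\ell}/c_{E_1/\Q_\ell}$ is a power of $p$. For $\ell\ne p$ it equals $\#W_\ell(\phi)/\#E_1(\Q_\ell)[\phi]$. It equals $1$ if $p=2$, the reduction is additive and becomes split multiplicative over a quadratic extension $F/\Q_\ell$, and $\Delta_{E_1}/\Delta_{E_2}$ is a norm from $F$.
\item Suppose $a(\phi)=1$. Then $\Omega_{E_1}=\Omega_{E_2}$ if $p$ is odd and $\ker\phi\not\subset E_1(\R)$, or if $p=2$ and $\Delta_{E_1}<0$.
\item $\Omega_{E_1}=\Omega_{E_2}$ if and only if $\sum_\ell v_p(c_{E_1/\Q_\ell}/c_{E_2/\Q_\ell})\equiv\operatorname{ord}_{s=1}L(E_1,s)\bmod2$.
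\item Cassels's formula holds:
\[
\frac{\#\Sel^\phi(E_1)}{\#\Sel^{\hat\phi}(E_2)}
=\frac{\#E_1(\Q)[\phi]\;\Omega_{E_2}\prod_\ell c_{E_2/\Q_\ell}}
{\#E_2(\Q)[\hat\phi]\;\Omega_{E_1}\prod_\ell c_{E_1/\Q_\ell}}.
\]
\end{enumerate}
\end{theorem}

The following standard facts will be used without comment. An isogeny of $p$-power degree identifies the prime-to-$p$ parts of the rational torsion and of $\Sha$. The Cassels--Tate pairing is alternating and nondegenerate on $\Sha[p^\infty]$ modulo its divisible part, and $\phi,\hat\phi$ are adjoint for it. We have $c_{E/\Q_\ell}\le4$ unless the reduction is split multiplicative. If the reduction is additive, the prime-to-$\ell$ torsion of $E(\Q_\ell)$ is the prime-to-$\ell$ part of the group of rational components. Finally, if $\ell\mid D$ and $\ell\nmid2\Delta_E$, then $E^D$ has type $I_0^*$ at $\ell$ and its group of rational components is $E(\F_\ell)[2]$. This group has order $2$ exactly when $\leg{\Delta_E}{\ell}=-1$.

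\begin{lemma}\label{descent}
Let $\phi:E_1\to E_2$ be a $2$-isogeny, and regard the local conditions as subgroups of $\Q_v^\times/\Q_v^{\times2}$. Then $\Delta_{E_1}\in\Sel^\phi(E_1)$, and $W_v(\phi)$ is orthogonal to $W_v(\hat\phi)$ for the Hilbert symbol. If $r\nmid2\Delta_{E_1}$, then $W_r(\phi)$ is the group of unit classes. If moreover $r\mid D$, put $\epsilon_i=\leg{\Delta_{E_i}}{r}$. Then $W_r(\phi_D)$ is
\begin{itemize}
\item the group of unit classes, if $\epsilon_1=\epsilon_2=-1$;
\item generated by one class of odd valuation, if $\epsilon_1=\epsilon_2=1$;
\item trivial, if $\epsilon_1=1$ and $\epsilon_2=-1$.
\end{itemize}
\end{lemma}

\begin{proof}
Write $E_2:y^2=x(x^2+Ax+B)$ with $(0,0)\in\ker\hat\phi$. The Kummer map is $(x,y)\mapsto x$, and it sends $(0,0)$ to $B\equiv\Delta_{E_1}$. The assertions about $\phi$ are the usual ones of descent by $2$-isogeny. By Theorem~\ref{DD}(3), $W_r(\phi_D)$ has order $2,2,1$ in the three cases. In the first case it contains the non-square unit $\Delta_{E_1}$. In the second it contains $De$, where $e\in\Z_r^\times$ is a root of $x^2+Ax+B$ in a model with good reduction at $r$.
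\end{proof}

For an isogeny $\phi:E_1\to E_2$, let $\delta(\phi)$ be the discriminant of $(E_1,\phi^*\omega_{E_2})$ divided by that of $(E_2,\omega_{E_2})$. It is unchanged by twisting, and
\begin{equation}\label{ratio}
\Delta_{E_1}/\Delta_{E_2}=a(\phi)^{12}\delta(\phi).
\end{equation}
A cyclic $N$-isogeny is isomorphic over $\C$ to $\C/(\Z+N\tau\Z)\to\C/(\Z+\tau\Z)$, $z\mapsto z$, so $\delta(\phi)=\eta(N\tau)^{24}/\eta(\tau)^{24}$. If $N-1$ divides $24$, then $t=(\eta(\tau)/\eta(N\tau))^{24/(N-1)}$ is a coordinate on $X_0(N)$ over $\Q$ (see \cite{Mai}), and
\begin{equation}\label{haupt}
\delta(\phi)=t^{1-N}\qquad(N=2,3,4,5,7,9,13,25).
\end{equation}
For these $N$, substituting $t=1$ in the classical formulas for $j$ in \cite{Mai} gives the first pair of Table~\ref{jtable}. For odd $N$, substituting $t=-1$ gives the second.

\begin{proposition}\label{necessary}
Let $E_1,E_2$ be isogenous, non-isomorphic curves over $\Q$ with $\Delta_{E_1}=\Delta_{E_2}$ and $\Omega_{E_1}=\Omega_{E_2}$. Then their $j$-invariants $j_1,j_2$ form a pair in Table~\ref{jtable}.
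\end{proposition}

\begin{proof}
Let $\phi:E_1\to E_2$ be cyclic of degree $N>1$. By Mazur and Kenku \cite{Maz,Ke}, either $N\le19$ or $N\in\{21,25,27,37,43,67,163\}$. We make three observations.

(i) Since $c_4^3=j\Delta$ and $c_6^2=(j-1728)\Delta$, the ratio $j_1/j_2$ is a cube if $j_2\neq0$, and the numbers $j_i-1728$ do not have opposite signs.

(ii) We have $j_1\ne j_2$. Otherwise the minimal models have equal $c_4$ and opposite nonzero $c_6$, so the N\'eron lattices satisfy $\Lambda_2=i\Lambda_1$. They are commensurable, so $E_1$ has complex multiplication by an order of $\Q(i)$. As $c_6\ne0$, we get $j_1=66^3$. Then $\Delta_{E_1}>0$ and $\Lambda_1$ is rectangular. Equality of the real periods makes it a square lattice, contradicting $c_6\neq0$.

(iii) By Theorem~\ref{DD}(2), $v_\ell(j_1)=v_\ell(j_2)$ whenever $v_\ell(j_1)<0$, and such an $\ell$ can exist only if $N$ is a square.

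Suppose $N-1\mid24$. Passing to the dual, assume $a(\phi)\le\sqrt N$. By \eqref{ratio} and \eqref{haupt}, $t^{N-1}=a(\phi)^{12}$ with $t\in\Q$. If $a(\phi)=1$, we obtain a pair in the table. Otherwise the equation is $t^3=2^{12}$, $t^8=3^{12}$ or $t^{24}=5^{12}$. The only rational solution is $N=4$, $t=16$. There $j_1=j_2=66^3$, contrary to (ii).

When $X_0(N)$ has positive genus, the possible $j$-invariants are listed in \cite[Table 4]{LR}. For $N=37$ they form the last pair of our table. For $N=19,27,43,67,163$ there is only one, contrary to (ii). For $N=15,17,21$ none is integral, contrary to (iii). For $N=11$ they are $-2^{15},-11^2,-11\cdot131^3$, and for $N=14$ they are $-15^3,255^3$. Both cases contradict (i) and (ii).

Let $N\in\{6,12,18\}$. Each $j_i$ is an integer of the form
\[
\frac{(h+6)^3(h^3+18h^2+84h+24)^3}{h(h+8)^3(h+9)^2},\qquad h\in\Q,
\]
by the parametrization of $X_0(6)$ in \cite[Table 3]{LR}. So $h\in\Z$. Evaluating the numerator at $-8,-9,0$ shows that $|h+8|$ is a power of $2$, that $|h+9|$ is a power of $3$, and that $5\nmid h$. Hence $h\in\{-6,-12\}$ and $j_i\in\{0,54000\}$, contrary to (i) and (ii).

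For $N=10$ we have $j_1=(h^6-4h^5+16h+16)^3/(h^5(h+1)^2(h-4))$. The four poles cover $\mathbb P^1(\F_3)$, and the numerator has no root modulo $3$. So $v_3(j_1)<0$, contrary to (iii).

For $N=8,16$, factor $\phi$ into $2$-isogenies $C_0\to C_1\to\cdots$. The interior curves have full rational $2$-torsion. If $N=8$, it follows that $C_1$ is a twist of $y^2=x(x+u^2)(x+v^2)$ with $u,v$ coprime. Since $3\mid uv(u^2-v^2)$, the reduction at $3$ is potentially multiplicative, contrary to (iii).

If $N=16$, it follows that $C_2$ is a twist of $y^2=x(x-u^2)(x+v^2)$, with $u,v$ coprime and $u^2+v^2$ a square, and that $C_1,C_3$ are the quotients by $(u^2,0)$ and $(-v^2,0)$. Here $3\mid uv$. So $n=-v_3(j(C_2))>0$, and exactly one of these two points generates the subgroup $\mu_2$ of the Tate curve. Dividing by $\mu_2$ doubles $v_3(j)$, and the other two $2$-isogenies halve it. In a cyclic chain a halving is therefore followed by a halving. Thus $-v_3(j)$ is $n/4$ at one end of the chain and at least $n$ at the other, contrary to (iii).
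\end{proof}

\section{Simultaneous control of Tate--Shafarevich groups along an isogeny of odd degree}\label{odd}

\begin{lemma}\label{criterion}
Let $\phi:E_1\to E_2$ have odd prime degree $p$, and let $\theta$ be the character of its kernel. Suppose that $a(\phi)=1$, that $\theta$ is odd and $\theta\ne\omega$, and that all Tamagawa numbers of both curves are prime to $p$. Then the real periods and Tamagawa numbers agree. If in addition $\rho(\theta)=0$, or $\rho(\theta)\le1$ and $E_1$ has rank $0$, then $\BSD(E_1/\Q)=\BSD(E_2/\Q)$.
\end{lemma}

\begin{proof}
The first assertion follows from Theorem~\ref{DD}(3),(4). Since $\theta$ and $\omega\theta^{-1}$ are nontrivial, $E_i(\Q)[p]=0$. Cassels's formula gives $\#\Sel^\phi(E_1)=\#\Sel^{\hat\phi}(E_2)$.

As $a(\phi)=1$, the isogeny is \'etale on N\'eron models. It is therefore surjective on the identity components of the special fibres. By Hensel's lemma, $c_{E_2/\Q_\ell}P\in\phi E_1(\Q_\ell^{\rm nr})$ for all $P\in E_2(\Q_\ell)$. So $W_\ell(\phi)$ consists of unramified classes for every $\ell$, including $\ell=p$. Both isogeny Selmer groups thus have dimension at most $\rho(\theta)$, and $\dim\Sel^p(E_i)\le2\rho(\theta)$. Under either hypothesis the rank is $0$, so the Mordell--Weil groups and regulators agree.

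Write $\Sha(E_i/\Q)[p^\infty]=(\Q_p/\Z_p)^s\oplus F_i$ with $F_i$ finite; $s$ is an isogeny invariant. The dimension of $F_i[p]$ is even and at most $2-s$. If $s>0$, then $F_1=F_2=0$. If $s=0$, then $F_i\cong(\Z/p^{n_i}\Z)^2$. In that case $\phi:F_1\to F_2$ has kernel $\Sel^\phi(E_1)$ and cokernel dual to $\Sel^{\hat\phi}(E_2)$, so $n_1=n_2$.
\end{proof}

For an odd character $\theta\ne\omega$, the theorem of Mazur and Wiles \cite{MW} gives $\rho(\theta)=0$ whenever $B_{1,\theta^{-1}}$ is a $p$-adic unit. For an odd primitive character $\psi$ of conductor $f$, we use the classical identity
\begin{equation}\label{half}
S(\psi):=\sum_{0<n<f/2}\psi(n)=-(2-\psi^{-1}(2))B_{1,\psi}.
\end{equation}

\begin{proposition}\label{nonvanishing}
Let $p\ge5$, let $\theta:G_\Q\to\F_p^\times$ be odd, and let $T$ be a finite set of primes congruent to $1$ modulo $p$. Suppose that
\begin{enumerate}
\item[(a)] $\theta^2$ is ramified at some prime $q\ne p$, or $p=5$ and $\theta^2=1$;
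\item[(b)] $\theta(\ell)\neq1$ for $\ell\in T\cup\{p\}$;
\item[(c)] $S(\theta^{-1})\ne0$ in $\F_p$.
\end{enumerate}
Then infinitely many square-free $D>0$ satisfy $\rho(\theta\chi_D)=0$ and $(\theta\chi_D)(\ell)\ne1$ for all $\ell\in T$.
\end{proposition}

\begin{proof}
Put $\theta_D=\theta\chi_D$. By (a), $\theta_D\neq\omega$. Fix a place $\mathfrak p$ of $\overline\Q$ above $p$; integrality and congruences refer to it. Choose $k\ge2$ such that $\xi=\theta\omega^{k-1}$ has conductor $f$ prime to $p$. Then $\xi(-1)=(-1)^k$. Put $\kappa=k+\frac12$, $M=(2f\prod_{\ell\in T}\ell)^2$ and $e(z)=e^{2\pi iz}$.

\emph{Step 1: an Eisenstein series.} Let $\varepsilon_m$ be $1$ or $i$ according as $m\equiv1$ or $3\bmod4$. The series
\[
\sum_{\substack{m>0\\(m,M)=1}}\ \sum_{b\in\Z}\xi(m)\varepsilon_m^{-1}\leg bm(mz+b)^{-\kappa}
\]
is, up to a constant, the Fricke transform of the Eisenstein series at $\infty$ of weight $\kappa$, level $M$ and character $\xi\chi_{-1}^k$; compare \cite[\S3]{Shi}. So it is a holomorphic modular form of weight $\kappa$ on $\Gamma_0(M)$ with character. By Lipschitz's formula, its $n$th coefficient is a constant times
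\[
n^{k-1/2}\sum_{(m,M)=1}\xi(m)G_n(m)m^{-\kappa},\qquad
G_n(m)=\varepsilon_m^{-1}\sum_{b\bmod m}\leg bm e(nb/m),
\]
and the constant term is zero. The function $G_n$ is multiplicative. If $v=v_\ell(n)$, then by \cite[Lemma 2.3]{So}
\[
G_n(\ell^s)=\begin{cases}
\varphi(\ell^s)&s\le v,\ s\text{ even},\\
-\ell^v&s=v+1\text{ even},\\
\leg{n/\ell^v}{\ell}\ell^{v+1/2}&s=v+1\text{ odd},\\
0&\text{otherwise.}
\end{cases}
\]
For square-free $n=D$, the sum over $m$ is therefore $L_M(k,\xi\chi_D)/L_M(2k,\xi^2)$, where $L_M$ omits the Euler factors at $M$. Scale the series to $g=\sum_{n>0}c(n)e(nz)$ with
\[
c(D)=(k-1)!\,\pi^{-k}D^{k-1/2}L_M(k,\xi\chi_D).
\]
The same formulas give $c(n\ell^2)=\ell^{2k-1}c(n)$ for $\ell\mid M$, and
\begin{equation}\label{recursion}
\sum_{s\ge0}c(n\ell^{2s})Y^s
=c(n)\,\frac{1-\leg n\ell\xi(\ell)\ell^{k-1}Y}{(1-\ell^{2k-1}Y)(1-\xi(\ell)^2Y)}
\qquad(\ell\nmid M,\ \ell^2\nmid n).
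\end{equation}
In particular, $c(Dm^2)$ is an integral multiple of $c(D)$.

\emph{Step 2: reduction modulo $\mathfrak p$.} The conductor of $\xi\chi_D$ has $p$-adic valuation $v_p(D)$, and its Gauss sum has valuation $v_p(D)/2$. So the functional equation shows that $c(D)$ is algebraic, and is a $\mathfrak p$-adic unit times
\[
L(1-k,\xi^{-1}\chi_D)\prod_{\ell\mid M}\bigl(1-(\xi\chi_D)(\ell)\ell^{-k}\bigr).
\]
The character $\theta_D^{-1}\omega$ is nontrivial and its conductor is not divisible by $p^2$. The values of its $p$-adic $L$-function at $1-k$ and $0$ are therefore integral and congruent \cite[Theorem 5.11, Corollary 5.13]{Wa}. Hence $g$ has integral coefficients, and
\begin{equation}\label{coefficient}
c(D)\equiv(\text{unit})\cdot\bigl(1-\theta_D^{-1}(p)\bigr)B_{1,\theta_D^{-1}}
\prod_{\ell\mid M}\bigl(1-\theta_D(\ell)\ell^{-1}\bigr).
\end{equation}
Every $D$ with $c(D)\not\equiv0$ has the required properties. By (b), (c) and \eqref{half}, $c(1)\not\equiv0$.

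\emph{Step 3: infinitely many square classes.} Suppose that only $D_1,\dots,D_s$ have $c(D)\not\equiv0$. Put $R=8pMD_1\cdots D_s$. There is a prime $\ell\nmid R$ with
\[
\ell\equiv1\bmod p,\qquad\theta(\ell)\ne1,\qquad\leg{D_i}{\ell}=1\quad(1\le i\le s).
\]
Indeed, in the first case of (a), take $\ell\equiv x^2\bmod R$, where $x$ is a unit congruent to $1$ modulo the prime-to-$q$ part of $R$ and $\theta(x)^2\ne1$. In the second case, take $\ell\equiv-x^2\bmod R$ with $x$ a unit and $x\equiv2\bmod5$.

Let $n_0$ be a non-residue modulo $\ell$. Then
\[
h(z)=\sum_{u=0}^{\ell-1}e(-n_0u/\ell)\,g(z+u/\ell)=\ell\sum_{n\equiv n_0\bmod\ell}c(n)e(nz)\equiv0.
\]
For $0<u<\ell$, the matrix $\left(\begin{smallmatrix}\ell+uM&u\\\ell M&\ell\end{smallmatrix}\right)$ has determinant $\ell^2$ and primitive first column. It thus equals $\gamma_u\left(\begin{smallmatrix}1&w_u\\0&\ell^2\end{smallmatrix}\right)$ with $\gamma_u\in\Gamma_0(M)$ and $w_u\in\Z$. So there are roots of unity $\zeta_u$ with
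\[
(Mz+1)^{-\kappa}h\Bigl(\frac z{Mz+1}\Bigr)
=\zeta_0g(z)+\ell^{-\kappa}\sum_{u=1}^{\ell-1}\zeta_u\,g\Bigl(\frac{z+w_u}{\ell^2}\Bigr).
\]
A form of integral weight and level prime to $p$ which vanishes modulo $\mathfrak p$ at one cusp does so at every cusp \cite[VII.3]{DR}. Applying this to $h^4$ shows that the last series vanishes modulo $\mathfrak p$. Its coefficient at $e(nz)$ gives $c(n)\equiv Cc(\ell^2n)$, with $C$ integral and independent of $n$. Taking $n=1,\ell^2$, we obtain $c(1)c(\ell^4)\equiv c(\ell^2)^2$. But \eqref{recursion} and $\ell\equiv1\bmod p$ give
\[
c(1)c(\ell^4)-c(\ell^2)^2\equiv c(1)^2\,\theta(\ell)\bigl(1-\theta(\ell)\bigr)^2\not\equiv0.\qedhere
\]
\end{proof}

For $p=3$ we use the Davenport--Heilbronn theorem with local conditions \cite[Corollary 4]{BV}: among imaginary quadratic fields with prescribed completions at finitely many primes, the mean of $\#\mathrm{Cl}[3]$ is $2$. In particular, infinitely many such fields have class number prime to $3$. For Theorem~\ref{B} we need a statement about prime twists.

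\begin{proposition}\label{sieve}
Let $S$ be a finite set of primes containing $2$ and $3$. Let $D_0<0$ be square-free with all prime factors in $S$, and let $n_0$ be prime to $S$. There are infinitely many primes $r$ such that $r/n_0\in\Z_\ell^{\times2}$ for all $\ell\in S$ and $\mathrm{Cl}(\Q(\sqrt{D_0r}))$ has $3$-rank at most $1$.
\end{proposition}

\begin{proof}
Let $\mathcal N$ be the set of square-free $n>0$ with $n/n_0\in\Z_\ell^{\times2}$ for all $\ell\in S$. Let $c$ be its density, and let $c'$ be the density of all square-free integers prime to $S$. The number of primes in $\mathcal N$ up to $X$ is $\pi_{\mathcal N}(X)\sim cX/(c'\log X)$.

Put $w(n)=\#\mathrm{Cl}(\Q(\sqrt{D_0n}))[3]-1$. This is twice the number of cubic fields which are nowhere totally ramified and have quadratic resolvent $\Q(\sqrt{D_0n})$. Its mean on $\mathcal N$ is $1$. For $m$ square-free and prime to $S$, the count of cubic fields with local conditions in \cite[Theorems 1.3 and 1.4]{BTT} gives
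\[
\sum_{\substack{n\in\mathcal N,\ n\le X\\ m\mid n}}w(n)=cX\prod_{\ell\mid m}\frac1{\ell+1}+R_m,
\qquad
\sum_{m\le Y}|R_m|\ll X^{5/6+\epsilon}+X^{2/3+\epsilon}Y^{2/3}
\]
for $Y\le X$. Apply Selberg's upper bound sieve with the primes outside $S$ below $z=X^{1/5}$. The total remainder is $O(X^{14/15+\epsilon})$. The main term is $cX/J$, where $J=\sum1/m\sim c'\log z$, the sum being over square-free $m<z$ prime to $S$. The primes below $z$ have total weight $O(z)$. Therefore
\[
\sum_{r\in\mathcal N,\ r\le X}w(r)\le(5+o(1))\,\pi_{\mathcal N}(X).
\]
A prime with $3$-rank at least $2$ has $w(r)\ge8$, and the result follows.
\end{proof}

\section{Infinitely many strong twins for each of the fifteen pairs}\label{fifteen}

\begin{proof}[Proof of Theorem~\ref{A}]
The first assertion is Proposition~\ref{necessary}. For the converse, the case $N=2$ is the main theorem of \cite{Sh1}. The case $N=4$ follows from Theorem~\ref{C}(2), proved independently in Section~\ref{explicit}. So let $N=p$ or $p^2$ with $p$ odd.

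Each pair is represented by a cyclic $N$-isogeny $\phi:E_1\to E_2$ with $\delta(\phi)=1$. For $N\ne37$ this follows from \eqref{haupt}. For $N=37$, the isogenous curves $[1,1,1,-8,6]$ and $[1,1,1,-208083,-36621194]$ both have discriminant $-5^37^2$, and we orient the isogeny so that $a(\phi)=1$. After twisting, one of $E_1,E_2$ is the curve $E$ of Table~\ref{data}.

\begin{table}[htbp]
\centering\small
\begin{tabular}{rrllllll}
\toprule
$N$&$t$&$E=[a_1,a_2,a_3,a_4,a_6]$&$\Delta_E$&$\psi$&$f$&$S(\psi)$&$\psi(p)$\\
\midrule
$3$&$1$&$[0,-1,0,-2,1]$&$2^47^2$\\
$3$&$-1$&$[0,1,0,-4,-12]$&$-2^813^2$\\
$9$&$1$&$[0,1,1,-3,1]$&$37$\\
$9$&$-1$&$[0,1,1,1,0]$&$-19$\\
\midrule
$5$&$1$&$[0,1,1,-12,-17]$&$37^3$&$\alpha_{37}$&$37$&$3-i$&$-i$\\
$5$&$-1$&$[0,1,0,9,53]$&$-2^913^3$&$\chi_{-1}\alpha_{16}\alpha_{13}$&$208$&$8-4i$&$-1$\\
$25$&$1$&$[0,1,0,-959,11117]$&$2^9\cdot71$&$\chi_7\alpha_{16}$&$112$&$-4+4i$&$-i$\\
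$25$&$-1$&$[0,-1,1,0,0]$&$-11$&$\chi_{-3}$&$3$&$1$&$-1$\\
$7$&$1$&$[1,-1,0,-9,-8]$&$3^47^2$&$\chi_{-3}\beta_9$&$9$&$-2\zeta$&$\zeta$\\
&&&&$\chi_{-3}\beta_9\beta_7$&$63$&$-6\zeta$&$0$\\
&&&&$\chi_{-3}\beta_9\beta_7^2$&$63$&$2\zeta^2-2$&$0$\\
$7$&$-1$&$[1,-1,1,2,-2]$&$-37^2$&$\chi_{-1}\beta_{37}$&$148$&$4\zeta-4$&$-\zeta^2$\\
$13$&$1$&$[0,0,1,-95,356]$&$5^319^2$&$\alpha_5\beta_{19}$&$95$&$8+6\zeta+2i$&$-i\zeta^2$\\
$13$&$-1$&$[0,0,0,6,8]$&$-2^93^4$&$\alpha_{16}\beta_9$&$144$&$4+4i(1-\zeta)$&$-i\zeta^2$\\
$37$&&$[1,1,1,-8,6]$&$-5^37^2$&$\alpha_5\beta_7$&$35$&$2+2i(\zeta^2-1)$&$i\zeta^2$\\
\bottomrule
\end{tabular}
\medskip
\caption{Curves and character sums for the pairs of odd degree; $f$ is the conductor of $\psi$}\label{data}
\end{table}

\emph{Step 1: discriminants and Kodaira symbols.} For every $D$ we have $0\le v_p(\Delta_{E_i^D})<12$. For $p\ge5$ this holds because $j$ is $p$-integral, and for $p=3$ because $E$ has good reduction at $3$. As $a(\phi_D)$ is a power of $p$, \eqref{ratio} gives
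\[
a(\phi_D)=1,\qquad\Delta_{E_1^D}=\Delta_{E_2^D}.
\]
At $p$, and at the potentially multiplicative prime if there is one, the Kodaira symbol is determined by the valuation of the discriminant. At the other primes the symbols agree by Theorem~\ref{DD}(1).

Let $\theta$ be the character of the subgroup of order $p$ in $\ker\phi$. Then $\phi_D$ is a chain of one or two $p$-isogenies, each with $a=1$ and kernel character $\theta\chi_D$. By Lemma~\ref{criterion}, it suffices to find infinitely many $D$ such that $\theta\chi_D$ is odd, $\rho(\theta\chi_D)=0$, and all Tamagawa numbers in the chain are prime to $p$.

\emph{Step 2: $p=3$.} Here $\theta^2=1$. Choose $D$ so that $\theta\chi_D$ belongs to an imaginary quadratic field which is ramified at all primes dividing $2\Delta_E$ and has class number prime to $3$. There are infinitely many choices. At $\ell\mid2\Delta_E$, both characters $\theta\chi_D$ and $\omega\theta\chi_D$ are ramified. So each curve in the chain has additive reduction and no point of order $3$ over $\Q_\ell$, and its Tamagawa number is prime to $3$. At the other primes the type is $I_0$ or $I_0^*$.

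\emph{Step 3: the character $\theta$ for $p\ge5$.} The character $\theta$ is unramified at the primes where $E$ is semistable; at $p$ this uses $a(\phi)=1$. At an additive prime $\ell\ne p$ the reduction is potentially good. Inertia acts on $E[p]$ through a group of order $e\mid24$, with $12\mid e\,v_\ell(\Delta_E)$, and $e\in\{2,3,4,6\}$ if the group is cyclic \cite[\S5.6]{Se}. Since $p\nmid e$, the action is $\theta\oplus\theta^{-1}$. So the group is cyclic, and $e$ is the order of $\theta$ on inertia. Consequently $\theta^2$ has order $2$ on inertia if $v_\ell(\Delta_E)$ is odd, and order $3$ if $3\nmid v_\ell(\Delta_E)$.

Put $\zeta=e^{2\pi i/3}$. Define odd quartic characters $\alpha_m$ and cubic characters $\beta_m$ modulo $m$ by
\[
\alpha_5(2)=\alpha_{13}(2)=\alpha_{37}(2)=\alpha_{16}(3)=i,\qquad
\beta_7(3)=\beta_9(2)=\beta_{19}(2)=\beta_{37}(2)=\zeta.
\]
By the previous paragraph, $\theta^{-1}$ is a quadratic twist of the reduction of the odd character $\psi$ in Table~\ref{data}, modulo some prime $\mathfrak p$ above $p$. For $(N,t)=(7,1)$ we have listed all three possibilities for the component at $7$. The last two columns are obtained directly from the definitions.

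\emph{Step 4: conclusion for $p\geq5$.} If $\psi$ involves no $\alpha_m$, then $S(\psi)\notin\mathfrak p$. Otherwise let $\sigma$ send $i$ to $-i$ and fix $\zeta$. Then $\psi^\sigma$ is an odd quadratic twist of $\psi$. In each such row one of $S(\psi)\pm S(\psi)^\sigma$ divides a power of $6$, so one of $S(\psi),S(\psi^\sigma)$ lies outside $\mathfrak p$. After twisting $\phi$, we may assume that $\theta^{-1}$ is the reduction of the corresponding character.

Take $T=\{71\}$ for $(N,t)=(25,1)$, take $T=\{11\}$ for $(25,-1)$, and take $T=\emptyset$ otherwise. We have $\psi(\ell)=-1$ for $\ell\in T$. Thus all hypotheses of Proposition~\ref{nonvanishing} hold. Let $D$ be one of the infinitely many integers that it provides. The potentially multiplicative primes are those in $T$. Split multiplicative reduction at $\ell\in T$ would force $(\theta\chi_D)(\ell)=1$, because $\ell\equiv1\bmod5$. So all Tamagawa numbers in the chain are at most $4$, and the proof is complete.
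\end{proof}

\section{Infinitely many BSD sextuplets}\label{six}

Let $C\subset E$ be a rational cyclic subgroup of order $18$. The quotients of $E$ by the subgroups of $C$ form two chains of $3$-isogenies,
\[
E=A_0\to A_1\to A_2,\qquad A_0'\to A_1'\to A_2',
\]
joined by a $2$-isogeny $\phi:A_0\to A_0'$. The four $3$-isogenies have the same kernel character $\theta$. We call this configuration \emph{matched} if
\begin{enumerate}
\item[(M1)] the six $j$-invariants are distinct, the five isogenies have $a=1$ in every quadratic twist, $\Delta_{A_0}<0$, and $v_3(\Delta_{A_0'})$ is odd;
\item[(M2)] $\theta$ is odd, and at each prime the six Tamagawa numbers are equal and prime to $3$.
\end{enumerate}
The six real periods are then equal, by Theorem~\ref{DD}(4).

\begin{proposition}\label{matched}
Infinitely many points of $X_0(18)(\Q)$ are represented by matched configurations.
\end{proposition}

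\begin{proof}
Over $\Q_2$ and over $\Q_3$, consider the Tate curve with parameter $q^{18}$ and the subgroup generated by $q$. Take $v_2(q)$ even in the first case and $v_3(q)$ odd in the second. Over $\R$, consider $\C^\times/q^\Z$ with the subgroup $\mu_{18}$, where $q<0$ is so small that $j<0$. Since $X_0(18)\cong\mathbb P^1$, infinitely many rational points $(E,C)$ approximate these three local points. For a close enough approximation, $j(E)<0$ and
\[
v_\ell(j(E/C'))=-\frac{18}{\#C'}\,v_\ell(q)\qquad(\ell=2,3,\quad C'\subset C).
\]
By Theorem~\ref{DD}(2), every twist of such a point satisfies (M1).

For each $\ell\mid6\Delta_E$ we choose a local quadratic twist.
\begin{itemize}
\item Suppose the reduction is potentially good, so that $\ell\ge5$. Since there is a point of order $2$, the type is $I_0,I_0^*,III$ or $III^*$. Choose a twist not of type $I_0^*$. The six curves then have the same type, so their Tamagawa numbers are all $1$ or all $2$.
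\item Suppose it is potentially multiplicative and all six $v_\ell(j)$ are even, as is the case for $\ell=2$. Choose the non-split multiplicative twist. All Tamagawa numbers are $2$.
\item In the remaining case, $\Delta_{A_0}\Delta_{A_0'}$ has odd valuation. It is a norm from the ramified extension $F=\Q_\ell(\sqrt{-\Delta_{A_0}\Delta_{A_0'}})$. Choose the additive twist which becomes split multiplicative over $F$. All Tamagawa numbers are $2$ or $4$, and they are equal by Theorem~\ref{DD}(3).
\end{itemize}
Choose the sign of the twist so that $\theta$ becomes odd. By Dirichlet's theorem, these choices are realized by some $D$ having exactly one prime factor $r\nmid6\Delta_E$.

After twisting by $D$, the periods agree, and so do the Tamagawa numbers away from $r$. At $r$ they are $2$ or $4$, so they are constant along each chain of $3$-isogenies. Theorem~\ref{DD}(5), applied to a $3$-isogeny, shows that the analytic rank is even. Applied to $\phi$, it then shows that $v_2(c_{A_0/\Q_r}/c_{A_0'/\Q_r})$ is even, hence zero. This proves (M2).
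\end{proof}

Fix a matched configuration. Let $S$ be the set of primes dividing $6\Delta_{A_0}$, and let $\Delta,\Delta'$ be the square classes of $\Delta_{A_0},\Delta_{A_0'}$. Call $r\notin S$ \emph{split} if $\leg\Delta r=\leg{\Delta'}r=1$, and \emph{inert} if both symbols are $-1$. Call $D>0$ \emph{admissible} if it is a product of distinct split or inert primes and is a square in $\Q_\ell$ for every $\ell\in S$. An admissible twist is again matched. By Lemma~\ref{descent}, it changes the local conditions for $\phi$ and $\hat\phi$ only at the split primes dividing $D$.

\begin{proposition}\label{lower}
Every matched configuration has a matched twist with $\#\Sel^\phi(A_0)=\#\Sel^{\hat\phi}(A_0')=2$.
\end{proposition}

\begin{proof}
Write $V,V'$ for the two Selmer groups. They have the same order by Cassels's formula, and $\Delta\in V$, $\Delta'\in V'$. By (M1), the Hilbert symbols $(\Delta,\Delta)_\infty$ and $(\Delta',\Delta')_3$ are $-1$. Orthogonality gives $\Delta\notin V'$ and $\Delta'\notin V$. In particular, $\Delta$ and $\Delta'$ are independent.

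Suppose $\#V>2$. Choose $x\in V\setminus\langle\Delta\rangle$ and $x'\in V'\setminus\langle\Delta'\rangle$. Neither lies in $\langle\Delta,\Delta'\rangle$. So there is a split prime $r$ at which both are non-square units. Choose an inert prime $r_1$, and a new prime $r_2$ such that $D=rr_1r_2$ is a square at all $\ell\in S$. By quadratic reciprocity $r_2$ is inert, so $D$ is admissible.

Let $y\in\Sel^{\phi_D}(A_0^D)$. Then $y\in W_v(\phi)$ for all $v\neq r$, so the product formula gives $(y,x')_r=1$. Hence $v_r(y)$ is even, and Lemma~\ref{descent} shows that $y$ is a square at $r$. Thus $y\in V$ and $y\ne x$. The twist therefore has a smaller Selmer group. Enlarge $S$ and repeat.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{B}]
Take a configuration as in Proposition~\ref{lower}, and fix an inert prime $r_1$. Let $r\notin S\cup\{r_1\}$ be a prime such that $D=r_1r$ is a square at all $\ell\in S$. Then $r$ is inert. So the twist by $D$ is matched, and its two Selmer groups still have order $2$.

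These groups are generated by images of rational $2$-torsion points. Hence the rank is $0$ and $\Sha(A_0^D/\Q)[2]=\Sha(A_0'^D/\Q)[2]=0$. Both curves have additive reduction at $r$ with Tamagawa number $2$, so their rational $2$-primary torsion is $\Z/2\Z$. It follows that
\[
\BSD(A_0^D/\Q)=\BSD(A_0'^D/\Q).
\]

Apply Proposition~\ref{sieve} to $S\cup\{r_1\}$, with $\chi_{D_0}=\theta\chi_{r_1}$. It gives infinitely many such $r$ with $\rho(\theta\chi_D)\le1$. For these, Lemma~\ref{criterion} applies to all four $3$-isogenies, and the six curves have the same BSD data.

Finally, a given $j$-invariant occurs in the configurations of only finitely many points of $X_0(18)$. So Proposition~\ref{matched} supplies infinitely many configurations with pairwise disjoint sets of $j$-invariants.
\end{proof}

\section{An explicit family of the largest possible density}\label{explicit}

\subsection{The upper bound}

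\begin{proof}[Proof of Theorem~\ref{C}(1)]
If $E_1^D,E_2^D$ have equal Tamagawa numbers, then $D$ has no odd prime factor $r$ with $\leg{\Delta_{E_1}\Delta_{E_2}}r=-1$. Such $D$ have density zero unless $\Delta_{E_1}\Delta_{E_2}$ is a square. We may therefore assume that the discriminants have the same sign.

Partition the square-free integers by their square classes at the primes dividing $2\Delta_{E_1}\Delta_{E_2}$. In each part, the positive and negative integers have the same density. If the bound fails, some part contains a positive $D$ and a negative $D$ which both give twins. On this part the N\'eron lattice of $E_i^D$ is $u_iD^{-1/2}\Lambda_i$, where $\Lambda_i$ is that of $E_i$ and $u_i\in\Q_{>0}$ is constant. The lattices $u_1\Lambda_1,u_2\Lambda_2$ are both rectangular or both non-rectangular. By equality of the periods, they have the same intersections with $\R$ and with $i\R$. So they are equal, and $E_1\cong E_2$ over $\Q$, a contradiction.
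\end{proof}

\subsection{A criterion for the pair of degree four}
From now on $E_1,E_2$ are the curves of Theorem~\ref{C}(2). Their $j$-invariants are $33^3/17$ and $4353^3/17$. They are the quotients of
\[
E_0:y^2=x(x+1)(x-16)
\]
by $(-1,0)$ and $(16,0)$. Let $\phi_i:E_0^D\to E_i^D$ be the resulting $2$-isogenies. A prime $r\nmid34$ is now called split or inert according to its behaviour in $\Q(\sqrt{17})$. Let $\nu_+(D)$ and $\nu_-(D)$ count the split and the inert prime factors of $D$.

\begin{lemma}\label{local17}
For every $D<0$, the curves $E_1^D,E_2^D$ have the same minimal discriminant, Kodaira symbols, Tamagawa numbers and real period.
\end{lemma}

\begin{proof}
Both twisted equations have discriminant $2^{12}\cdot17D^6$, so they are minimal at odd primes. At $r\nmid34$, both have good reduction or both have type $I_0^*$ with equal Tamagawa numbers.

At $17$ both have type $I_1$ if $17\nmid D$. If $17\mid D$, translate the equations to
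\[
y^2=(x-9D/2)(x^2-17D^2/4),\qquad y^2=(x+33D)(x^2-1088D^2).
\]
By Tate's algorithm both have type $I_1^*$, with Tamagawa number $4$ or $2$ according as the constant term is a square in $\Q_{17}$ or not. The ratio of the constant terms is $-66$ times a square, and $-66\equiv6^2\bmod17$.

Since $\sqrt{17}\in\Z_2$, each equation can be translated over $\Z_2$ to $y^2=x(x+Du)(x+16Dw)$, with $u\equiv1\bmod4$ and $w$ a unit. If $D\equiv1\bmod4$, the reduction is good. Otherwise, after replacing $y$ by $y+x$ when $D$ is odd, we have $2\mid a_1$, $a_3=a_6=0$, $v_2(a_2)=1$ and $v_2(a_4)=4+2v_2(D)$. Tate's algorithm shows that the equation is minimal with Tamagawa number $4$. The type is $I_4^*$ for odd $D$ and $I_8^*$ for even $D$.

The two equations are thus rescaled by the same factor to become minimal, and we may compare the periods of $dx/2y$. For real roots $e_1>e_2>e_3$, this period is $2\pi/\AGM(\sqrt{e_1-e_3},\sqrt{e_1-e_2})$. After removing the factor $\sqrt{|D|}$, the required equality is
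\[
\AGM(\sqrt{17}+4,\sqrt{17}-4)=\AGM(\sqrt{17},1)=\AGM\Bigl(\frac{1+\sqrt{17}}2,17^{1/4}\Bigr).\qedhere
\]
\end{proof}

By Lemma~\ref{descent}, every element of $\Sel^{\phi_i}(E_0^D)$ is represented by an integer $\gamma=\epsilon m$ with the following properties:
\begin{equation}\label{star}
\begin{gathered}
\epsilon\in\{\pm1,\pm2,\pm17,\pm34\},\qquad m>0\text{ is a product of distinct split primes dividing }D,\\
\leg\gamma r=1\quad\text{for all }r\mid D\text{ with }r\nmid34m.
\end{gathered}
\end{equation}
We call $D$ \emph{generic} if $\gamma=1$ is the only such integer.

\begin{proposition}\label{generic}
If $D<0$ is generic, then $E_1^D,E_2^D$ are strong BSD twins, and
\[
\dim_{\F_2}\Sha(E_i^D/\Q)[2]=\nu_-(D)-\operatorname{rank}E_0^D(\Q)+O(1).
\]
\end{proposition}

\begin{proof}
A generic $D$ has a prime factor $r\nmid34$. The type at $r$ is $I_0^*$, so there is no rational point of order $4$. Hence $E_1^D(\Q)\cong E_2^D(\Q)$.

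Since $\Sel^{\phi_i}(E_0^D)=0$, the map $\phi_i:E_0^D(\Q)\to E_i^D(\Q)$ is surjective. It doubles canonical heights. So $\Reg(E_i^D/\Q)=2^{\operatorname{rank}}\Reg(E_0^D/\Q)$ for $i=1,2$.

Put $X_i=\Sha(E_i^D/\Q)[2^\infty]$. The map $\phi_i:X_0\to X_i$ is injective, and it maps the divisible part onto the divisible part. It is therefore injective modulo divisible parts. By Cassels--Tate duality, $\hat\phi_i:X_i\to X_0$ is surjective. Since $\phi_i\hat\phi_i=2$, we obtain
\[
2X_i\cong X_0,\qquad X_i[2]=X_i[\hat\phi_i].
\]
Also $\hat\phi_iE_i^D(\Q)=2E_0^D(\Q)$. Cassels's formula now gives
\[
\#X_i[2]\cdot\#\bigl(E_0^D(\Q)/2E_0^D(\Q)\bigr)=\#\Sel^{\hat\phi_i}(E_i^D)
=\frac{\Omega_{E_0^D}\prod_\ell c_{E_0^D/\Q_\ell}}{\Omega_{E_i^D}\prod_\ell c_{E_i^D/\Q_\ell}}.
\]
The right side is $2^{\nu_-(D)+O(1)}$, and it is the same for $i=1,2$ by Lemma~\ref{local17}. A group $X=(\Q_2/\Z_2)^s\oplus\bigoplus_k(\Z/2^k\Z)^{m_k}$ is determined by $2X$ and $\#X[2]$: the first gives $s$ and $m_k$ for $k\ge2$, and the second then gives $m_1$. Hence $X_1\cong X_2$. Lemma~\ref{local17} covers the remaining invariants.
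\end{proof}

\subsection{Generic twists}

\begin{lemma}\label{density}
Almost all square-free integers are generic.
\end{lemma}

\begin{proof}
We count $n=|D|\le X$. For $r\nmid34$ put $\lambda(r)=\frac54-\frac34\leg{17}r$, which is $\frac12$ at split primes and $2$ at inert primes. For square-free $\gamma\ne1,17$ put
\[
P(\gamma)=\sum_{r\le X,\ r\nmid34}\frac{\lambda(r)}r\leg\gamma r.
\]
Fix a large $Q_0$. If $|\gamma|\le Q_0$, then $P(\gamma)=O_{Q_0}(1)$. For $Q<|\gamma|\le2Q$, with $Q_0\le Q\le34X$, divide the sum into ranges.
\begin{itemize}
\item The primes $r\le(\log Q)^2$ and $Q^{1/3}<r\le Q^3$ contribute $O(\log\log\log X)$ trivially.
\item For $(\log Q)^2<r\le Q^{1/3}$, the sum over $\gamma$ of the squared contribution is $O(Q/(\log Q)^2+Q^{2/3})$. To see this, sum over all integers $|\gamma|\le2Q$ and expand the square.
\item The range $Q^3<r\le\exp(Q^{1/4})$ consists of $O(Q^{1/4})$ dyadic blocks. By the large sieve, the sum over $\gamma$ of the squared contribution of one block is $O(1)$. For the whole range it is therefore $O(Q^{1/2})$.
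\item Larger primes contribute $O(1)$, by the Siegel--Walfisz theorem.
\end{itemize}
So $P(\gamma)=O(\log\log\log X)$, apart from $O(Q/(\log Q)^2)$ exceptional $\gamma$ in each dyadic interval. Discard the $n$ divisible by $m$ for some exceptional $\gamma=\epsilon m$. There are $O(X/\log Q_0)$ of them.

Put $Z=\exp((\log X)^{19/20})$. By the Tur\'an--Kubilius inequality, after discarding $o(X)$ more integers we may assume that $n$ has an inert prime factor larger than $Z$, and that $2^{\nu_+(n)-\nu_-(n)}\le(\log X)^{1/20}$.

Suppose that a remaining $n$ satisfies \eqref{star} with $\gamma=\epsilon m\neq1$. Then $m\le X/Z$, $\gamma\neq17$, and $\gamma$ is not exceptional. Let $f_\gamma$ be the multiplicative function supported on square-free integers with $f_\gamma(2)=f_\gamma(17)=1$, and $f_\gamma(r)=\frac12\lambda(r)(1+\leg\gamma r)$ for other $r$. Then
\[
2^{-\nu_+(m)}f_\gamma(n/m)=2^{\nu_-(n)-\nu_+(n)}\ge(\log X)^{-1/20}.
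\]
The standard upper bound for nonnegative multiplicative functions \cite[Theorem 01]{HT} gives
\[
\sum_{n'\le X/m}f_\gamma(n')\ll\frac X{m\log Z}\exp\Bigl(\sum_{r\le X}\frac{f_\gamma(r)}r\Bigr)
\ll\frac Xm(\log X)^{5/8-19/20+o(1)}.
\]
As $m$ is composed of split primes, $\sum_{m\le X}2^{-\nu_+(m)}/m\ll(\log X)^{1/4}$. The number of such $n$ is therefore
\[
\ll X(\log X)^{1/20+1/4+5/8-19/20+o(1)}=X(\log X)^{-1/40+o(1)}.
\]
Let $X\to\infty$ and then $Q_0\to\infty$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{C}(2),(3)]
By Proposition~\ref{generic} and Lemma~\ref{density}, almost all $D<0$ give strong twins. For almost all $D$ we have $\nu_-(D)\sim\frac12\log\log|D|$, and the rank is at most $1$ by \cite[Theorem 1.1]{Sm}. This proves (2).

By Green and Tao \cite{GT}, four pairwise independent linear forms in two variables are simultaneously prime infinitely often if there is no local obstruction. So there are infinitely many quadruples of distinct primes larger than $17$ of the form
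\[
r_1\equiv5\bmod17,\qquad r_2\equiv3\bmod17,\qquad r_3=r_1+210r_2,\qquad r_4=3360r_2-r_1.
\]
Put $D=-210r_1r_2r_3r_4$. We have $r_3\equiv6$ and $r_4\equiv11\bmod17$, so every odd prime factor of $D$ is inert. Thus $m=1$ in \eqref{star}. No nontrivial element of $\langle-1,2,17\rangle$ is a square modulo each of $3,5,7$, so $D$ is generic.

The model $Dy^2=x(x+1)(x-16)$ of $E_0^D$ has a rational point with $x=r_1/(210r_2)$ and $y\neq0$. The rational torsion is killed by $2$, because the type at both $3$ and $5$ is $I_0^*$. So this point has infinite order, and Proposition~\ref{generic} gives (3).
\end{proof}

\end{document}
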